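# The Sharp Gaussian Threshold for Wishart Tensors in Independent Component and Elliptical Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations in $\mathbb R^p$ are needed for their $k$th sample moment tensor, with repeated indices removed, to be close to a Gaussian tensor in total variation. For even $k$, the critical sample size is $p^{3k/2}$. For odd $k$, it is $p^k$ for elliptical data and for independent components with zero skewness, and $p^{(3k-1)/2}$ for skewed components. This answers a question of Bubeck and Ganguly. For every $k\ge3$, the threshold lies polynomially below the value $p^{2k-1}$ proposed by Mikulincer. It is attained by a test of degree three or four, so the statistical–computational gap suggested by Kunisky, Moore and Wein does not occur. The proof combines inner-product representations of Frobenius norms with a dimension-free integration by parts formula.

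## 1 Introduction

A Wishart matrix built from $n$ standard normal vectors in $\mathbb R^p$ becomes indistinguishable from a Gaussian matrix exactly when $n/p^3\to\infty$. We study the corresponding problem for moments of any fixed order $k\ge2$.

Let $\mathbf x=(x_1,\dots,x_p)$ follow one of the two models below. For a $k$-element set $I\subset\{1,\dots,p\}$, put $x_I=\prod_{a\in I}x_a$ and $\sigma^2=\mathbb Ex_I^2$. Define
$$
X=(x_I/\sigma)_{|I|=k}\in\mathbb R^D,\qquad D=\binom pk,\qquad S_n=\frac1{\sqrt n}\sum_{i=1}^nX_i, \tag{1.1}
$$
where the $X_i$ are independent copies of $X$. The array $S_n$ is the *Wishart tensor* of order $k$. Given one observed array $Y$, and with $Z\sim\mathcal N(0,I_D)$, consider
$$
\mathsf H_0:\ Y\overset d=Z\qquad\text{vs.}\qquad \mathsf H_1:\ Y\overset d=S_n. \tag{1.2}
$$
The smallest possible sum of the two error probabilities is $1-\Delta_n$, where $\Delta_n=d_{\rm TV}(S_n,Z)$. Bubeck and Ganguly (2018) asked how large $n$ must be, in terms of $p$ and $k$, for $S_n$ to be close to Gaussian.

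**Two models for the observations.** In the *independent component model* (ICM), the coordinates of $\mathbf x$ are i.i.d. and standardized. In the *elliptical model* (EM), $\mathbf x=\xi\mathbf u$, where $\mathbf u$ is uniform on the unit sphere and the radius $\xi\geq 0$ is independent of $\mathbf u$. In both models, $X$ is centered with identity covariance.

**Contributions.**

1. We find the exact order of the sample size at which $\Delta_n$ passes from one to zero, for every $k$ and in both models. No logarithmic factor is lost.
2. For the ICM, we also treat full moment tensors with an arbitrary invertible population covariance. In particular, the sample covariance matrix is asymptotically Gaussian in total variation if and only if $n/p^3\to\infty$.
3. The upper bounds follow from a general total variation bound for sums of random vectors. It also applies to isotropic vectors of Gaussian polynomials.

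**Related work.** For $k=2$ and normal data, the threshold $p^3$ is due to Jiang and Li (2015) and Bubeck, Ding, Eldan and Rácz (2016). Bubeck and Ganguly (2018) proved $\Delta_n\to0$ for i.i.d. log-concave entries when $n\gg p^3\log^2n$. They left the diagonal and higher orders open.

For general $k$, Mikulincer (2022) proved convergence in Wasserstein distance when $n\gg p^{2k-1}$, for several classes of populations, and proposed this as the threshold. Kunisky, Moore and Wein (2024) studied low-degree polynomial tests for an orthogonally invariant variant of (1.2). They obtained the thresholds $p^{3k/2}$ for even $k$ and $p^k$ for odd $k$, and took the discrepancy with $p^{2k-1}$ as evidence of a statistical–computational gap. These two exponents, and the use of small graph polynomials to test tensors, are theirs. We show that the exponents are barriers for *all* tests. We are not aware of an earlier total variation bound reaching them for any $k\ge3$.

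Our choice of the two models follows Dörnemann (2025), who extends the Frobenius-norm test of Li and Chen (2012) from the ICM to the EM. There, a squared Frobenius norm is expressed through inner products of independent observations. The observations are then exposed one at a time, so that the model enters through only a few moments. Similar steps appear in our treatment of moment tensors of $X$. In addition, our test of degree four is a Li–Chen statistic computed from the slices of the observed tensor.

Combining Lindeberg replacement, a splitting of the input law and Malliavin integration by parts is an established route to total variation bounds in fixed dimension (Nourdin and Poly, 2015; Bally and Caramellino, 2016). The new ingredient is Lemma A.1. It bounds derivatives up to order $\log n$ in Frobenius norm, with constants that do not depend on the dimension.

**Overview.** Section 2 introduces the test and states the threshold. Section 3 gives the general finite-sample bound. Appendix A contains the proofs, and Appendix B lists the standard results they use.

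## 2 The Gaussian threshold for Wishart tensors

### 2.1 Methodology

Throughout, $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a tensor.

*Frobenius norms from inner products.* Let $X'$ be an independent copy of $X$. For every Borel set $E$,
$$
\big|\mathbb E[X^{\otimes j}\mathbf 1_E(X)]\big|^2=\mathbb E\big[\langle X,X'\rangle^j\mathbf 1_E(X)\mathbf 1_E(X')\big]. \tag{2.1}
$$
For $j=2$ and $E=\mathbb R^D$, this is the identity behind the Li–Chen statistic. We write $M_j=|\mathbb EX^{\otimes j}|$. Identity (2.1) will control all truncated moments of order $j\ge4$ by $M_4$ alone.

*The critical sample size.* We distinguish two cases.

- **Case I:** $k$ is even, or $k$ is odd and $\mathbf x$ follows the ICM with $\mathbb Ex_1^3\ne0$. Put $q=3$ and $n_*=p^{\lfloor 3k/2\rfloor}$.
- **Case II:** $k$ is odd, and $\mathbf x$ follows the EM or the ICM with $\mathbb Ex_1^3=0$. Put $q=4$ and $n_*=p^k$.

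*The test statistic.* In Case I, let $\mathcal P$ consist of the triples
$$
(B_0\cup B_1\cup B_2,\ \ B_0\cup B_2\cup B_3,\ \ B_0\cup B_3\cup B_1),
$$
where the $B_i$ are disjoint, $B_1,B_2,B_3$ have $\lfloor k/2\rfloor$ elements, and $B_0$ has $k\bmod2$ elements. In Case II, let $\mathcal P$ consist of the quadruples
$$
(\{a\}\cup B,\ \ \{a\}\cup B',\ \ \{a'\}\cup B',\ \ \{a'\}\cup B),
$$
where $\{a\},\{a'\},B,B'$ are disjoint and $B,B'$ have $k-1$ elements.

Let $T\in(\mathbb R^D)^{\otimes q}$ be the symmetrized indicator of $\mathcal P$, scaled so that $|T|=1$. The statistic is
$$
Q(y)=\langle T,y^{\otimes q}\rangle. \tag{2.2}
$$
In Case II, $Q$ is a multiple of $\sum_{a\ne a'}\langle y_a,y_{a'}\rangle^2$ with overlapping indices removed, where $y_a=(y_{\{a\}\cup B})_B$ is the $a$th slice. We apply $Q$ after adding independent Gaussian noise, which keeps its variance under $\mathsf H_1$ bounded.

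### 2.2 Theoretical results

**Assumption.** One of the following holds.

**(A1)** The coordinates of $\mathbf x$ are i.i.d. from a fixed law with mean zero, variance one and finite moments of all orders. This law dominates a positive multiple of Lebesgue measure on some interval.

**(A2)** The vector $\mathbf x=\xi\mathbf u$ is elliptical, $\mathbb E\xi^2=p$, and $\sup_p\mathbb E|(\xi^2-p)/\sqrt p|^r<\infty$ for every $r\geq 1$.

**Remark 1.** Every standardized log-concave law satisfies (A1). Some smoothness is needed, since $\Delta_n=1$ for discrete entries. Assumption (A2) is an all-moments version of the radial condition in Dörnemann (2025). It allows a discrete or constant radius.

**Theorem 2.1 (Gaussian approximation).** *Under (A1) or (A2), for all $n\ge1$ and $p\ge k$,*
$$
\Delta_n\le C\sqrt{n_*/n}\quad\text{in Case I},\qquad \Delta_n\le C\,n_*/n\quad\text{in Case II}.
$$
*The constant depends only on $k$ and on the law in (A1) or the bounds in (A2).*

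The proof is in Section A.2. The converse is proved in Section A.3.

**Theorem 2.2 (Detection).** *Assume (A1) or (A2), and let $p\to\infty$. If $n/n_*$ is bounded, then $\liminf\Delta_n>0$. If $n/n_*\to0$, then $\Delta_n\to1$.*

Passing to subsequences gives the threshold.

**Corollary 2.3 (Sharp threshold).** *Under the assumptions of Theorem 2.2, $\Delta_n\to0$ if and only if $n/n_*\to\infty$.*

**Remark 2.** The exponents of $p$ for small orders are as follows.

| Order $k$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| Sufficient in Mikulincer (2022), Wasserstein distance | 3 | 5 | 7 | 9 | 11 |
| Sharp in total variation, skewed ICM | 3 | 4 | 6 | 7 | 9 |
| Sharp in total variation, EM or unskewed ICM | 3 | 3 | 6 | 5 | 9 |

For $n<D/p$, the law of $S_n$ is singular. For $D/p\le n\ll n_*$, the proof of Theorem 2.2 shows that $Q$ separates the hypotheses. For $n\gg n_*$, no test does better asymptotically than guessing, whatever its running time.

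The next result includes repeated indices. It is proved in Section A.4.

**Theorem 2.4 (Full moment tensors).** *Assume (A1), and in Case II assume that $x_1$ is symmetric. Let $\mathbf y_i=\Sigma^{1/2}\mathbf x_i$, where $\Sigma$ is positive definite and the $\mathbf x_i$ are independent copies of $\mathbf x$. Then Theorems 2.1 and 2.2 hold for the total variation distance between*
$$
n^{-1/2}\sum_{i=1}^n\big(\mathbf y_i^{\otimes k}-\mathbb E\mathbf y_i^{\otimes k}\big)
$$
*and the centered Gaussian tensor with the same covariance.*

## 3 Finite-sample bounds for general summands

In this section, $X\in\mathbb R^D$ is any centered vector with identity covariance, and $S_n$ and $M_j$ are defined as before.

Fix $A\ge1$ and $n\ge3$, and put $a_j=A^jj!$. Suppose that $X\overset d=\Phi(g,w)$, where $g\sim\mathcal N(0,I_m)$ with $m\le n$, the variable $w$ is independent of $g$, and $\Phi(\cdot,w)$ extends to an entire function. Derivatives are taken in $g$. We call $X$ *$(A,n)$-regular* if there is an event $\Omega$ with $\mathbb P(\Omega^c)\le e^{-\log^3n}$ such that, for all unit vectors $v$ and all $j\ge1$:

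**(R1)** $\mathbb E[|\nabla\langle v,\Phi\rangle|^2\mathbf 1_\Omega]\ge1/A$;

**(R2)** $\mathbb E|\nabla^j\langle v,\Phi\rangle|^2\le a_j^2$;

**(R3)** on $\Omega$, $\ |\nabla^j\langle v,\Phi\rangle|^2\le a_j^2\,n/\log^3n\ $ and $\ |\nabla^j\Phi|^2\le a_j^2\,n$.

**Theorem 3.1.** *If $X$ is $(A,n)$-regular, then*
$$
d_{\rm TV}(S_n,Z)\le C\left(\frac{M_3}{\sqrt n}+\frac{M_4}{n}+\frac1n\mathbb E\big[|X|^4\mathbf 1\{|X|>c\sqrt n\}\big]\right),
$$
*where $C,c>0$ depend only on $A$.*

**Corollary 3.2 (Gaussian polynomials).** *Let $X=\Phi(g,w)$ with $g\sim\mathcal N(0,I_m)$ independent of $w$. Suppose that, for each $w$, the map $\Phi(\cdot,w)$ is a polynomial of degree at most $k$ with mean zero and identity covariance. If $n\ge\max\{3,m,D(\log n)^{3k+4}\}$, then*
$$
d_{\rm TV}(S_n,Z)\le C_k\left(\frac{M_3}{\sqrt n}+\frac Dn\right),\qquad M_3\le C_kD^{3/4}.
$$

The proofs are in Sections A.1 and A.4.

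**Remark 3.** The corollary covers invariant ensembles of the kind used by Kunisky, Moore and Wein. Take a symmetric tensor of fixed norm that vanishes on repeated indices, and apply one $p\times p$ standard Gaussian matrix in each of its $k$ modes. The result is centered, and its covariance on symmetric tensors is a multiple of the identity. Its normalized sums are therefore asymptotically Gaussian when $n\gg p^{3k/2}$. For odd $k$ we have $M_3=0$, and $n\gg p^k(\log p)^{3k+4}$ suffices. We do not remove the logarithmic factor for this variant.

## Appendix A: Proofs of main results

Constants $C,c$ may change from line to line. We write $\|\cdot\|_2$ for the $L^2$ norm of a tensor-valued random variable.

### A.1 Proof of Theorem 3.1

In this section, constants depend only on $A$. We may assume $\mathbb E|X|^4<\infty$. By (2.1),
$$
M_4^2\ge(\mathbb E\langle X,X'\rangle^2)^2=D^2 .
$$
Hence we may also assume $n\ge C_0D$ for a large constant $C_0$. In particular, $n$ is large.

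Write $X_i=\Phi(g_i,w_i)$, and put
$$
\ell=\lfloor n/2\rfloor,\qquad K=\lceil2\log_2n\rceil,\qquad F=n^{-1/2}\sum_{i\le\ell}X_i .
$$
Let $\mathcal C$ be the class of smooth functions $\phi:\mathbb R^D\to[-1,1]$ whose derivatives of each order are bounded.

**Lemma A.1.** *There is a $[0,1]$-valued function $\chi$ of $(g_i,w_i)_{i\le\ell}$ such that $\mathbb E(1-\chi)\le n^{-2}$ and*
$$
\big|\mathbb E[\chi\,(\nabla^j\phi)(F)]\big|\le C^jj!\qquad(\phi\in\mathcal C,\ 1\le j\le K).
$$

We first deduce the theorem from this lemma.

**Replacing one observation at a time.** Let $Z_1,\dots,Z_n$ be independent copies of $Z$, and set $V_i=n^{-1/2}(\sum_{s<i}X_s+\sum_{s>i}Z_s)$. For $\phi\in\mathcal C$,
$$
\mathbb E\phi(S_n)-\mathbb E\phi(Z)=\sum_{i=1}^n\mathbb E\big[\phi(V_i+X_i/\sqrt n)-\phi(V_i+Z_i/\sqrt n)\big]. \tag{A.1}
$$
Fix $i$. If $i>\ell$, then $V_i$ is $F$ plus an independent vector. We put $h(y)=\mathbb E[\chi\phi(V_i+y)]$ and apply Lemma A.1. If $i\le\ell$, then $V_i$ has an independent Gaussian summand with covariance at least $I/2$. We put $h(y)=\mathbb E\phi(V_i+y)$ and apply Lemma B.2(c). In both cases there is a constant $b\ge1$ such that, for all $y$,
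$$
|h(y)-\mathbb E\phi(V_i+y)|\le n^{-2},\qquad|\nabla^jh(y)|\le b^jj!\quad(1\le j\le K). \tag{A.2}
$$

**The Taylor remainder.** Let $r$ be $h$ minus its cubic Taylor polynomial at zero, so that $|r(y)|\le b^4|y|^4$. Put $c=1/(2b)$. Let $W$ be either $X$ or $Z$, and let $\mathcal E=\{|W|\le c\sqrt n\}$.

On $\mathcal E$, expand $r(W/\sqrt n)$ through order $K-1$. By (A.2), the error is at most $(bc)^K\le n^{-2}$. For $j\ge4$, identity (2.1) gives
$$
\big|\mathbb E[W^{\otimes j}\mathbf 1_{\mathcal E}]\big|\le(c\sqrt n)^{j-4}\,|\mathbb EW^{\otimes4}| .
$$
Thus the term of order $j$ contributes at most $b^42^{4-j}n^{-2}|\mathbb EW^{\otimes4}|$ to the expectation. Summing over $j$,
$$
|\mathbb Er(W/\sqrt n)|\le n^{-2}\Big(1+2b^4|\mathbb EW^{\otimes4}|+b^4\,\mathbb E[|W|^4\mathbf 1_{\mathcal E^c}]\Big). \tag{A.3}
$$
For $W=Z$, we have $|\mathbb EZ^{\otimes4}|=\sqrt{3D(D+2)}\le3M_4$. Since $n\ge C_0D$, Gaussian concentration bounds the last expectation in (A.3) by $Cn^2e^{-c^2n/16}\le C$.

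The first two moments of $X$ and $Z$ agree. Hence the expectations of the cubic Taylor polynomial differ by at most $b^3M_3n^{-3/2}$. Insert these estimates into (A.1) and take the supremum over $\mathcal C$. $\square$

#### A.1.1 Proof of Lemma A.1

Write $g=(g_1,\dots,g_\ell)\in\mathbb R^N$, where $N=m\ell\le n^2$, and $w=(w_1,\dots,w_\ell)$. Let $J$ be the $D\times N$ Jacobian of $F$ in $g$, and put $\Gamma=JJ^\top$.

For a matrix-valued function $R$ of $g$, define the pointwise seminorms
$$
[R]_j=\sup_{|v|=1}|\nabla^j(Rv)| .
$$
Suppose that $R$ acts on one index of a tensor-valued function $G$. Tensoring a linear map with an identity preserves its operator norm, so Leibniz's rule gives
$$
|\nabla^j(RG)|\le\sum_{s=0}^j\binom js[R]_s\,|\nabla^{j-s}G|. \tag{A.4}
$$

**Step 1: a good event.** For $j\ge1$, define the positive semidefinite matrix $\Gamma_j$ by
$$
v^\top\Gamma_jv=\frac1n\sum_{i\le\ell}|\nabla^j\langle v,\Phi(g_i,w_i)\rangle|^2 .
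$$
Then $\Gamma_1=\Gamma$ and $[J^\top]_{j-1}^2=\lambda_{\max}(\Gamma_j)$.

Multiply the $i$th summand by $\mathbf 1_\Omega(g_i,w_i)$ and call the resulting matrix $\tilde\Gamma_j$. By (R3), its summands have operator norm at most $a_j^2/\log^3n$. Conditions (R1), (R2) and Lemma B.1 give
$$
\mathbb P\big(\lambda_{\max}(\tilde\Gamma_j)\geq 6ja_j^2\big)\le D\,2^{-6j\log^3n},\qquad
\mathbb P\big(\lambda_{\min}(\tilde\Gamma_1)\leq \tfrac1{6A}\big)\le De^{-c\log^3n}.
$$
With probability at least $1-ne^{-\log^3n}$, all $\ell$ observations lie in $\Omega$, and then $\tilde\Gamma_j=\Gamma_j$ for every $j$.

On that event we can also bound $[J]_j$ for $j\ge1$. Derivatives of different summands occupy disjoint blocks of indices. Thus, for a unit vector $z=(z_1,\dots,z_\ell)\in\mathbb R^N$, (R3) gives
$$
|\nabla^j(Jz)|^2=\frac1n\sum_{i\le\ell}|\nabla^j\partial_{z_i}\Phi(g_i,w_i)|^2\le a_{j+1}^2 .
$$
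Finally, $[J]_0=[J^\top]_0$. Consequently, for a suitable $C_1$, the event
$$
\mathcal G=\Big\{\Gamma\succeq\tfrac1{6A}I,\quad \max([J]_j,[J^\top]_j)\le C_1^{j+1}j!\ \text{ for all }j\ge0\Big\}
$$
satisfies $\mathbb P(\mathcal G^c)\le e^{-c\log^3n}$.

**Step 2: bounds near the good event.** Fix $w$, and let $\mathcal G_w$ be the corresponding section of $\mathcal G$. Let $g\in\mathcal G_w$, $|z|\le1/(2C_1)$ and $R\in\{J,J^\top\}$. Since $\Phi$ is entire, Taylor's series gives
$$
[R]_j(g+z)\le\sum_{s\ge0}C_1^{j+s+1}(j+s)!\,\frac{|z|^s}{s!}\le(2C_1)^{j+1}j! .
$$
In the same way, $\|J(g+z)-J(g)\|_{\rm op}\le2C_1^2|z|$. Hence, for a small constant $r_0$, these derivative bounds and $\Gamma\succeq I/(12A)$ hold within distance $r_0$ of $\mathcal G_w$.

In this neighborhood, (A.4) gives $[\Gamma]_j\le C^{j+1}j!$. Differentiating $\Gamma\Gamma^{-1}v=v$ yields
$$
[\Gamma^{-1}]_j\le12A\sum_{s=1}^j\binom js[\Gamma]_s[\Gamma^{-1}]_{j-s}.
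$$
By induction, $[\Gamma^{-1}]_j\le C^{j+1}j!$ with a larger $C$. Therefore $U=J^\top\Gamma^{-1}$ satisfies, for a constant $C_2\ge1$,
$$
JU=I,\qquad[U]_j\le C_2^{j+1}j!\quad(j\ge0). \tag{A.5}
$$

**Step 3: the cutoff.** Let $\varrho$ be the $K$-fold convolution of a fixed smooth bump density, rescaled so that $\varrho$ is supported in $[-r_0/(4n),r_0/(4n)]$. Then $\int|\varrho^{(j)}|\le(CKn)^j$ for $j\le K$. Moreover, $\varrho^{\otimes N}$ is supported in the ball of radius $r_0/4$. Define
$$
\chi(\cdot,w)=\varrho^{\otimes N}*\mathbf 1\{\operatorname{dist}(\cdot,\mathcal G_w)\le r_0/2\}.
$$
This function equals one near $\mathcal G_w$, and (A.5) holds on a neighborhood of its support. For $1\le j\le K$, we have $|\nabla^j\chi|\le N^{j/2}(CKn)^j\le n^{3K}$, and these derivatives vanish on $\mathcal G$. By Step 1,
$$
\mathbb E(1-\chi)\le n^{-2},\qquad\|\nabla^j\chi\|_2\le1\quad(0\le j\le K). \tag{A.6}
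$$

**Step 4: integration by parts.** Let $G$ take values in $(\mathbb R^D)^{\otimes l}$ and vanish outside the support of $\chi$. Put $\mathcal DG=\delta(UG)$, where $U$ and the Gaussian divergence $\delta$ of Lemma B.2 act on the last index. The chain rule and $JU=I$ give
$$
\mathbb E\langle G,(\nabla^l\phi)(F)\rangle=\mathbb E\langle\mathcal DG,(\nabla^{l-1}\phi)(F)\rangle. \tag{A.7}
$$
All functions $G$ used below are smooth with derivatives of polynomial growth, so this is justified for each fixed $w$.

Fix $1\le j\le K$ and put
$$
\lambda=2C_2j,\qquad\|G\|_{(l)}=\max_{0\le i\le l}\lambda^{-i}\|\nabla^iG\|_2 .
$$
For $i\le l\le j$, (A.4) and (A.5) imply
$$
\lambda^{-i}\|\nabla^i(UG)\|_2\le C_2\sum_{s=0}^i(C_2i/\lambda)^s\,\|G\|_{(l)}\le2C_2\|G\|_{(l)} .
$$
By Lemma B.2(a), $\|\delta V\|_{(l-1)}\le(j/\lambda+1+\lambda)\|V\|_{(l)}\le2\lambda\|V\|_{(l)}$. Together these give
$$
\|\mathcal DG\|_{(l-1)}\le8C_2^2j\,\|G\|_{(l)} .
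$$
Start from $G=\chi\Theta$, where $\Theta$ is a deterministic tensor of order $j$. By (A.6), $\|G\|_{(j)}\le|\Theta|$. Applying (A.7) $j$ times,
$$
\big|\mathbb E[\chi\langle\Theta,(\nabla^j\phi)(F)\rangle]\big|\le\|\mathcal D^jG\|_2\le(8C_2^2j)^j|\Theta| .
$$
The lemma follows by duality and $j^j\le e^jj!$. $\square$

### A.2 Proof of Theorem 2.1

Under (A2), $X$ is the vector in (1.1). Under (A1), we allow $X$ to be any vector of orthonormal centered polynomials of degree at most $k$ in $\mathbf x$. This includes (1.1) and will also give Theorem 2.4.

**Lemma A.2.** *For every fixed $j$, $M_j^2\le C_jp^{\lfloor jk/2\rfloor}$. Moreover, $\mathbb E[|X|^4\mathbf 1\{|X|^2>Cp^k\}]\le C$ for a suitable $C$.*

**Lemma A.3.** *There is a constant $A$ such that $X$ is $(A,n)$-regular for all $n\ge p^k$.*

Since $n_*\ge p^k$, Theorem 2.1 is trivial when $n\le C_0p^k$. For larger $n$, the two lemmas and Theorem 3.1 give
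$$
d_{\rm TV}(S_n,Z)\le C\big(M_3/\sqrt n+p^k/n\big). \tag{A.8}
$$
In Case I we have $M_3^2\le Cn_*$, which proves the claim.

In Case II, $3k$ is odd. Among any three $k$-sets, some index therefore occurs once or three times. The corresponding moment of (1.1) vanishes, by $\mathbb Ex_1=\mathbb Ex_1^3=0$ in the ICM and by sign symmetry in the EM. Thus $M_3=0$, and (A.8) proves the claim. $\square$

#### A.2.1 Proofs of Lemmas A.2 and A.3

Under (A1), let $P_0=1,P_1,P_2,\dots$ be the orthonormal polynomials of $x_1$. For a multi-index $\nu$ of total degree $|\nu|$, put $P_\nu=\prod_aP_{\nu_a}(x_a)$. The vector $X$ is obtained from $(P_\nu)_{1\le|\nu|\le k}$ by a matrix with orthonormal rows.

Set $\Lambda=\sum_a(1+x_a^{2k})$. For $|\nu|\le k$, the squares of $P_\nu$ and of its derivatives are at most $C\prod_{a:\nu_a>0}(1+x_a^{2k})$. Hence
$$
\sum_{|\nu|\le l}\ \sum_{i=0}^k|\nabla_x^iP_\nu|^2\le C\Lambda^l\qquad(l\le k). \tag{A.9}
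$$

*Proof of Lemma A.2.* Under (A1), the moment $\mathbb E[P_{\nu_1}\cdots P_{\nu_j}]$ is bounded. It vanishes if some index lies in exactly one of the $j$ supports. A nonzero moment therefore involves at most $\lfloor jk/2\rfloor$ distinct indices, and counting gives the first assertion. Under (A2), the same count applies to the moments of the $x_I/\sigma$, by sign symmetry.

Under (A1), we have $|X|^2\le C\Lambda^k$ and $\mathbb E|\Lambda-\mathbb E\Lambda|^r\le C_rp^{r/2}$. Under (A2), we have $|X|^2\le C\xi^{2k}$, and $\xi^2$ satisfies the same moment bound. In both models, $\mathbb E|X|^8\le Cp^{4k}$ and $\mathbb P(|X|^2>Cp^k)\le Cp^{-4k}$. Cauchy–Schwarz gives the second assertion. $\square$

*Proof of Lemma A.3.* We take $\Omega$ to be the whole space. For $n\ge p^k$ we have $p^{k-1}\le Cn/\log^3n$. Thus (R3) follows from the pointwise bounds
$$
|\nabla^j\langle v,\Phi\rangle|^2\le(C^jj!)^2p^{k-1},\qquad|\nabla^j\Phi|^2\le(C^jj!)^2p^k. \tag{A.10}
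$$

**The independent component model.** By (A1), we can write
$$
x_a=\eta_a\psi(g_a)+(1-\eta_a)y_a,
$$
with all variables on the right independent. Here $\eta_a$ is a nondegenerate Bernoulli variable, $g_a$ is standard normal, and $y_a$ has all moments. The function $\psi$ is an affine image of the normal distribution function, chosen so that $\psi(g_a)$ is uniform on the interval in (A1). It is entire and bounded on horizontal strips, so $|\psi^{(j)}|\le C^jj!$ on $\mathbb R$ for $j\ge1$.

On univariate polynomials $f$ of degree at most $k$, the three quadratic forms
$$
\operatorname{Var}f(x_a),\qquad\mathbb Ef'(x_a)^2,\qquad\mathbb E[\eta_a\psi'(g_a)^2f'(x_a)^2]
$$
vanish exactly on constants. They are therefore comparable. Apply this conditionally in each coordinate and use Lemma B.3. For every polynomial $f$ of degree at most $k$ in $\mathbf x$, we obtain
$$
\mathbb E|\nabla_gf|^2\asymp\mathbb E|\nabla_xf|^2\asymp\operatorname{Var}f,\qquad\mathbb E|\nabla_x^if|^2\le C\operatorname{Var}f\quad(i\ge1). \tag{A.11}
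$$
The last inequality follows by iteration.

For $i\geq 1$, the entries of $\nabla_x^if$ have degree at most $k-1$. Expanding them in the $P_\nu$ and using Cauchy–Schwarz, (A.9) and (A.11) gives the first bound below. The second is (A.9) with $l=k$:
$$
|\nabla_x^if|^2\le C\Lambda^{k-1}\operatorname{Var}f,\qquad|\nabla_x^iX|^2\le C\Lambda^k. \tag{A.12}
$$

By the chain rule, $\nabla_g^jf$ is a sum over partitions of $\{1,\dots,j\}$ into $i\le k$ blocks. There are at most $k^j$ such partitions. The map $g\mapsto\mathbf x$ acts coordinatewise, so each term has norm at most $C^jj!\,|\nabla_x^if|$. Therefore, also for vector-valued $f$,
$$
|\nabla_g^jf|\le C^jj!\sum_{i=1}^k|\nabla_x^if|. \tag{A.13}
$$

Let $\mathcal W=\{\sum_ay_a^{2k}\le C_3p\}$. On $\mathcal W$, define $\Phi$ by the representation above. Off $\mathcal W$, replace $g$ by an independent copy $g'$. With $w=(\eta,y,g')$, the vector $\Phi(g,w)$ has the law of $X$, and its derivatives vanish off $\mathcal W$.

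On $\mathcal W$, we have $\Lambda\le Cp$ for every $g$. Thus (A.11)–(A.13) imply (R2) and (A.10). For large $C_3$, Markov's inequality gives $\mathbb P(\mathcal W^c)\le C(C_3\sqrt p)^{-4k}$. By (A.12) and Cauchy–Schwarz, discarding $\mathcal W^c$ reduces $\mathbb E|\nabla_g\langle v,X\rangle|^2$ by at most
$$
Cp^{k-1}\mathbb P(\mathcal W^c)^{1/2}\le CC_3^{-2k}.
$$
Here $C$ does not depend on $C_3$. Choosing $C_3$ large, (R1) follows from (A.11).

**The elliptical model.** We use the notation of Lemma B.4. Write $X=\zeta Y(\mathbf u)$, where $\zeta=\xi^k/(\mathbb E\xi^{2k})^{1/2}$ and the coordinates of $Y$ are orthonormal in $\mathcal H_k$. Since $\mathbb E\zeta^4\le C$, there is a constant $C_4$ with $\mathbb E[\zeta^2\mathbf 1\{\zeta\le C_4\}]\ge1/2$.

For $\alpha=(a,b)$ with $a<b$, put
$$
L_\alpha=\frac{u_a\partial_b-u_b\partial_a}{\sqrt{k(k+p-2)}},\qquad L=\sum_\alpha g_\alpha L_\alpha .
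$$
Let $w=(\xi,\mathbf u)$. Define $\Phi=\zeta\,(e^LY)(\mathbf u)$ if $\zeta\le C_4$, and $\Phi=\zeta Y(\mathbf u)$ otherwise. The operator $e^L$ is composition with a rotation, so $\Phi$ has the law of $X$. It is entire in $m=\binom p2\le n$ Gaussian variables.

Lemma B.4, applied also to $\partial_af\in\mathcal H_{k-1}$, gives for $f\in\mathcal H_k$ and $|u|=1$
$$
\sum_\alpha L_\alpha^*L_\alpha=\sum_\alpha L_\alpha L_\alpha^*=I,\qquad\sum_\alpha(L_\alpha f)(u)^2\le\frac{|\nabla f(u)|^2}{k(k+p-2)}\le2p^{k-1}\|f\|^2. \tag{A.14}
$$
By Duhamel's formula, $\nabla_g^j(e^Lf)$ is an average, over permutations $\pi$ and points $(s_0,\dots,s_j)$ of the simplex, of the arrays
$$
\big(e^{s_0L}L_{\alpha_{\pi(1)}}e^{s_1L}\cdots L_{\alpha_{\pi(j)}}e^{s_jL}f\big)_{\alpha_1,\dots,\alpha_j}.
$$
By (A.14), each such array has three properties.

- The squared norms of its entries sum to $\|f\|^2$.
- The squared values of its entries at a point $u$ sum to at most $2p^{k-1}\|f\|^2$. Indeed, $e^{s_0L}$ only moves the point of evaluation, and we may sum over $\alpha_{\pi(1)}$ first.
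- If these squared values are also summed over an orthonormal basis of functions $f$, the total is $\dim\mathcal H_k\le p^k$. This follows by taking adjoints.

By convexity, the same upper bounds hold for the average. This proves (R2) and (A.10).

For (R1), note that $\mathbb EL^*L=I$. Each of the three Gaussian pairings in $\mathbb EL^4$ has operator norm at most one, by (A.14) and Cauchy–Schwarz. By symmetry, $\mathbb Ee^L=\mathbb E\cos\sqrt{L^*L}$. The inequalities $1-t^2/2\le\cos t\le1-t^2/2+t^4/24$ then give
$$
\tfrac12I\preceq\mathbb Ee^L\preceq\tfrac58I .
$$
The Gaussian Poincaré inequality yields
$$
\mathbb E|\nabla_g(e^Lf)(\mathbf u)|^2\ge\|f\|^2-\|\mathbb Ee^Lf\|^2\ge\tfrac12\|f\|^2 .
$$
With the choice of $C_4$, this proves (R1). $\square$

### A.3 Proof of Theorem 2.2

If $np<D$, then $S_n$ is a polynomial image of $\mathbb R^{np}$ in $\mathbb R^D$. Its law is singular and $\Delta_n=1$. We may therefore assume $n\ge D/p\ge cp^{k-1}$. Put $d=\lfloor qk/2\rfloor$, so that $p^d=n_*^{q-2}$.

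**The test tensor.** Every tuple in $\mathcal P$ uses exactly $d$ indices, and $\mathcal P$ has order $p^d$ elements. Let $\kappa_j$ be the $j$th cumulant tensor of $X$. The sets in a tuple of $\mathcal P$ are distinct, so the corresponding entry of $\kappa_q$ equals the joint moment. In the ICM this moment is $1$, or $\mathbb Ex_1^3$ if $qk$ is odd. In the EM it tends to one. Replacing $T$ by $-T$ if necessary, and using Lemma A.2 with the moment–cumulant formula,
$$
\langle T,\kappa_q\rangle\asymp|\kappa_q|\asymp p^{d/2},\qquad|\kappa_j|\le C_jp^{jk/4}. \tag{A.15}
$$

Split the $q$ positions into two nonempty groups, and view the indicator of $\mathcal P$ as a matrix. Suppose that the groups use $d_1$ and $d_2$ indices. They share an index, so $d_1+d_2\ge d+1$. Each row has $O(p^{d-d_1})$ nonzero entries and each column has $O(p^{d-d_2})$. Schur's test bounds the squared operator norm by $O(p^{d-1})$. After symmetrizing and normalizing,
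$$
\text{every matrix flattening of }T\text{ has operator norm }O(p^{-1/2}). \tag{A.16}
$$

**Adding noise.** For $t\in(0,1]$, let $Y=\sqrt t\,S_n+\sqrt{1-t}\,Z$, with $Z$ independent of $S_n$. Then $d_{\rm TV}(Y,Z)\le\Delta_n$. The vector $Y$ is centered with identity covariance, and its higher cumulants are $\lambda_j=n(t/n)^{j/2}\kappa_j$. Choose $t$ so that
$$
\tau:=n(t/n)^{q/2}p^{d/2}=t^{q/2}(n_*/n)^{(q-2)/2}
$$
is a fixed positive number. This is possible for some $\tau$ if $n/n_*$ is bounded. If $n/n_*\to0$, it is eventually possible for every $\tau$. By (A.15), $\mu:=\langle T,\lambda_q\rangle\asymp\tau$ and $|\lambda_q|\le C\tau$.

Put $\rho=(t/n)^{1/2}p^{k/4}$, so that $|\lambda_j|\le C_jn\rho^j$. If $qk$ is even, then $n\rho^q=\tau$ and $n\rho^{q+1}=O(n^{-1/q})$. If $qk$ is odd, then $q=3$, $k\ge3$, $n\rho^3=\tau p^{1/4}$, and $n\rho^4=O((p/n)^{1/3})$. Since $n\ge cp^{k-1}$, both cases give
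$$
|\lambda_j|\to0\quad\text{for every fixed }j>q. \tag{A.17}
$$
In Case II we also have $\lambda_3=0$.

**Mean and variance.** The tensor $T$ vanishes whenever two of its indices coincide, so $Q=\langle T,H_q\rangle$ in the notation of Lemma B.2. By part (d) of that lemma, $\mathbb EQ(Y)=\mu$ and $|\mathbb EH_j(Y)|=O(1)$ for $j\le2q$. The product formula gives
$$
\mathbb EQ(Y)^2=\sum_{l=0}^ql!\binom ql^2\langle T\otimes_lT,\mathbb EH_{2q-2l}(Y)\rangle .
$$
The term $l=q$ equals $q!$. For $0<l<q$, (A.16) gives $|T\otimes_lT|=O(p^{-1/2})$, so these terms tend to zero.

For $l=0$, expand $\mathbb EH_{2q}(Y)$ over partitions. By (A.17), only partitions into two blocks of size $q$ contribute more than $o(1)$. The partition aligned with the two copies of $T$ gives $\mu^2$. Every other such partition gives the trace of a product of two flattenings of $T$ and two flattenings of $\lambda_q$. By (A.16), this trace is $O(p^{-1}|\lambda_q|^2)$. Hence
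$$
\operatorname{Var}Q(Y)=q!+o(1),\qquad\mathbb EQ(Z)=0,\qquad\operatorname{Var}Q(Z)=q! .
$$

**Conclusion.** Let $P_Y$ and $P_Z$ be the two laws. By Cauchy–Schwarz,
$$
\mu^2=\Big(\int(Q-\tfrac\mu2)\,d(P_Y-P_Z)\Big)^2\le2\,d_{\rm TV}(Y,Z)\int(Q-\tfrac\mu2)^2\,d(P_Y+P_Z).
$$
It follows that
$$
\Delta_n\ge\frac{\mu^2}{\mu^2+4\,q!+o(1)} .
$$
Since $\mu\asymp\tau$, the first assertion follows. Letting $\tau\to\infty$ after $p\to\infty$ gives the second. $\square$

### A.4 Proofs of Theorem 2.4 and Corollary 3.2

*Proof of Theorem 2.4.* Total variation is invariant under linear bijections, so we may take $\Sigma=I$. Let the coordinates of $X$ be an orthonormal basis of the span of the centered monomials of degree $k$. Lemmas A.2 and A.3 apply, and give (A.8) with $M_3^2\le Cp^{\lfloor3k/2\rfloor}$. In Case II, $X$ is an odd function of a symmetric vector, so $M_3=0$. This proves the upper bounds.

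Discarding the entries with repeated indices cannot increase total variation. The lower bounds therefore follow from Theorem 2.2. $\square$

*Proof of Corollary 3.2.* We may assume that $n$ is large in terms of $k$. We apply Lemma B.2(b) conditionally on $w$. It gives (R2) and $\mathbb E|\nabla^j\Phi|^2\le k^jD$. Let
$$
\Omega=\{|\nabla^j\Phi|^2\le n/\log^3n\ \text{ for }0\le j\le k\},
$$
so that (R3) holds. Hypercontractivity with $r=\lceil2\log^3n\rceil$, Markov's inequality and $n\ge D(\log n)^{3k+4}$ give $\mathbb P(\Omega^c)\le(k+1)e^{-r}$.

The Poincaré inequality gives $\mathbb E|\nabla\langle v,\Phi\rangle|^2\ge1$. By hypercontractivity and Cauchy–Schwarz, $\Omega^c$ contributes at most $C_k\mathbb P(\Omega^c)^{1/2}$ to this expectation. Thus (R1) holds. Since $\{|X|>c\sqrt n\}\subset\Omega^c$, the same argument bounds the truncated fourth moment in Theorem 3.1 by one.

Given $w$ and $w'$, the variable $\langle X,X'\rangle$ is a Gaussian polynomial of degree at most $2k$ with second moment $D$. Identity (2.1) and hypercontractivity give $M_3^2\le C_kD^{3/2}$ and $M_4\le C_kD$. Now apply Theorem 3.1. $\square$

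## Appendix B: Background results

**Lemma B.1** (Matrix Chernoff bounds; Tropp, 2012). *Let $G$ be a sum of independent positive semidefinite $D\times D$ matrices, each of operator norm at most $\rho$. Let $\mu_-$ and $\mu_+$ be the extreme eigenvalues of $\mathbb EG$. Then*
$$
\mathbb P(\lambda_{\min}(G)\le\mu_-/2)\le De^{-\mu_-/(8\rho)},\qquad\mathbb P(\lambda_{\max}(G)\ge t)\le D\,2^{-t/\rho}\quad(t\ge6\mu_+).
$$

For a vector field $V$ on Gaussian space, put $\delta V=\langle g,V\rangle-\operatorname{div}V$. Define the symmetric Hermite tensors by $e^{\langle v,y\rangle-|v|^2/2}=\sum_j\langle v^{\otimes j},H_j(y)\rangle/j!$.

**Lemma B.2** (Gaussian calculus; see Nourdin and Peccati, 2012, Chapter 2).

*(a) The operator $\delta$ is the adjoint of $\nabla$. It satisfies $\|\delta V\|_2^2\le\|V\|_2^2+\|\nabla V\|_2^2$ and $\partial_a\delta V=V_a+\delta(\partial_aV)$. Consequently, also when $V$ has additional tensor indices,*
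$$
\|\nabla^i\delta V\|_2\le i\|\nabla^{i-1}V\|_2+\|\nabla^iV\|_2+\|\nabla^{i+1}V\|_2 .
$$

*(b) For smooth $f$, $\operatorname{Var}f(g)\le\mathbb E|\nabla f|^2$. If $f$ is a scalar- or vector-valued polynomial of degree at most $k$, then $\|\nabla^jf\|_2^2\le k^j\|f\|_2^2$, and $(\mathbb E|f|^r)^{1/r}\le(r-1)^{k/2}\|f\|_2$ for $r\ge2$.*

*(c) For $s>0$, $\mathbb E(\nabla^j\phi)(sZ)=s^{-j}\mathbb E[\phi(sZ)H_j(Z)]$. For symmetric $T$ of order $j$, we have $\mathbb E\langle T,H_j(Z)\rangle^2=j!|T|^2$ and the polynomial identity*
$$
\langle T,H_j\rangle^2=\sum_{l=0}^jl!\binom jl^2\langle T\otimes_lT,H_{2j-2l}\rangle,
$$
*where $\otimes_l$ contracts $l$ pairs of indices.*

*(d) Let $Y$ be centered, with identity covariance and cumulant tensors $\lambda_j$. Then $\mathbb EH_j(Y)=\sum_\pi\bigotimes_{B\in\pi}\lambda_{|B|}$, where $\pi$ ranges over the partitions of $\{1,\dots,j\}$ into blocks of size at least three.*

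Part (d) follows by comparing coefficients in the formal cumulant generating series.

**Lemma B.3** (Hoeffding decomposition). *Let $f$ be a square-integrable polynomial of degree at most $k$ in independent variables, and let $\operatorname{Var}_a$ denote the variance in the $a$th variable. Then*
$$
\operatorname{Var}f\le\sum_a\mathbb E\operatorname{Var}_af\le k\operatorname{Var}f .
$$

**Lemma B.4** (Spherical harmonics; see Dai and Xu, 2013, Chapter 1). *Let $\mathcal H_l$ be the space of homogeneous harmonic polynomials of degree $l$ on $\mathbb R^p$, with norm $\|f\|^2=\mathbb Ef(\mathbf u)^2$. Evaluation at a point of the sphere has squared norm $\dim\mathcal H_l\le p^l$. The rotation generators $R_{ab}=u_a\partial_b-u_b\partial_a$ are skew-adjoint on $\mathcal H_k$, and*
$$
\sum_{a<b}R_{ab}^*R_{ab}=k(k+p-2)I,\qquad\sum_{a<b}(R_{ab}f)^2=|\nabla f|^2-k^2f^2\quad\text{on the sphere}.
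$$
*In particular, $\mathbb E|\nabla f(\mathbf u)|^2=k(2k+p-2)\|f\|^2$.*
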